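\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}

\title{The Capacity of Energy Harvesting Communication\\ to Within 1.25 Bits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a discrete-time AWGN channel whose transmitter runs on a battery of size $B$. The battery is recharged by i.i.d.\ energy arrivals $E_t$, which the transmitter sees causally and the receiver does not see. Let $\mu=\E[\min\{E_t,B\}]$. We prove that the capacity is within $1.25$ bits of $\frac12\log(1+\mu)$ for every arrival distribution and every battery size. The earlier gaps for this formula were $2.58$ bits for Bernoulli arrivals and $3.85$ bits for general arrivals. Our constant is within $0.19$ bit of the best possible, since we also show that the gap exceeds $1.06$ bits for some Bernoulli arrivals. When the receiver observes the arrivals, we determine the worst-case gap exactly: it is $\frac12\log(\pi e/2)\approx1.047$ bits. Finally, we show that the capacity is never less than one third of $\frac12\log(1+\mu)$.
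\end{abstract}

\section{Introduction}

A transmitter that harvests its energy can spend only what its battery currently holds. That amount is random, depends on the symbols already sent, and is usually unknown to the receiver. With an infinite battery none of this matters: Ozel and Ulukus \cite{OU} showed that the capacity is then that of an AWGN channel whose average power is the mean harvesting rate. With a finite battery, multi-letter expressions and bounds are available \cite{SNO,MH}, and the noiseless binary channel with a unit battery has been studied in depth \cite{TOYU,SSP}. No closed form is known for the Gaussian channel.

How much capacity can a finite battery cost? The natural benchmark is
\begin{equation}\label{eq:Cbar}
\bar C=\tfrac12\log(1+\mu),\qquad \mu=\E[\min\{E_t,B\}].
\end{equation}
Dong, Farnia and \"Ozg\"ur \cite{DFO} proved that for Bernoulli arrivals the capacity is within $2.58$ bits of $\bar C$. Shaviv, Nguyen and \"Ozg\"ur \cite{SNO} extended this to all i.i.d.\ arrivals, with a gap of $3.85$ bits. They also showed that if the receiver knows the arrivals, the capacity is within $1.05$ bits of the optimal throughput of the online power control problem. Shaviv and \"Ozg\"ur \cite{SO16} placed that throughput within $0.72$ bit of $\bar C$, which gives a gap of $1.77$ bits with receiver side information.

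For Bernoulli($p$) recharges known to the receiver, \cite{SOP} computes the optimal throughput explicitly and obtains capacity bounds $1.05$ bits apart. Removing the side information as in \cite{DFO} widens this to $1.05+H_b(p)$ bits, where $H_b$ is the binary entropy function, and so to $2.05$ bits in the worst case. To our knowledge these are the best universal guarantees to date. The search for purely multiplicative approximations of the capacity is raised as a direction for future work in \cite{SNO}.

\subsection{Overview of Our Results}

Table~\ref{tab:summary} summarizes our additive results. The optimal throughput is at most $\bar C$, so our gaps also hold when measured from the throughput. In particular, $1.25$ also replaces the constant $2.05$ above. We further prove that the capacity is always at least $\bar C/3$, which is informative at low SNR.

\begin{table}[h]
\centering
\caption{Worst-case gap between $\bar C$ and the capacity, in bits}
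\label{tab:summary}
\begin{tabular}{|l|c|c|c|}
\hline
Setting & Earlier upper bound & New upper bound & New lower bound\\ \hline\hline
Bernoulli, no receiver side information & $2.58$ \cite{DFO} & $1.25$ & $1.06$\\ \hline
General i.i.d., no receiver side information & $3.85$ \cite{SNO} & $1.25$ & $1.06$\\ \hline
General i.i.d., receiver side information & $1.77$ \cite{SNO,SO16} & $\frac12\log\frac{\pi e}{2}$ & $\frac12\log\frac{\pi e}{2}$\\ \hline
\end{tabular}
\end{table}

The earlier schemes pay separately for power control, for an amplitude constraint, and for describing the power level to the receiver. Two changes reduce this cost.

First, we let the transmitted symbol decide how much energy is spent. The fixed fraction policy of \cite{DFO,SO16} sets aside a fixed share of the battery for each symbol. Our symbols may use anything up to the whole battery and are charged only for what they use. This merges the first two losses. The rate is bounded with the entropy power inequality, as in \cite{JA} for deterministic arrivals. The principle that Bernoulli arrivals are the worst case is due to \cite{SO16}, and we prove a version suited to our policy.

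Second, we never describe the power level to the receiver. Each code letter is a Shannon strategy \cite{Shannon} whose output is a step function of the battery level, with few steps. We still pay for the receiver's ignorance with an entropy term, as in \cite{Jafar,DFO,SNO}, but only for the step on which the battery level falls. The step functions come from Wilson's layered multishift coupler \cite{Wilson}, also known as the layered randomized quantizer \cite{HL}. We apply it to the logarithm of the amplitude.

\section{System Model}\label{sec:model}

We use the model of \cite{DFO}, writing $B$ for the battery size. The channel is $Y_t=X_t+N_t$ with i.i.d.\ noise $N_t\sim\mathcal N(0,1)$. The inputs must satisfy
\begin{equation}\label{eq:battery}
X_t^2\le B_t,\qquad B_t=\min\{B_{t-1}-X_{t-1}^2+E_t,\;B\},
\end{equation}
where $B_0\in[0,B]$ is fixed and $X_0=0$. The arrivals $E_t\ge0$ are i.i.d.\ with an arbitrary distribution, and are independent of the noise and of the message $M$. The input $X_t$ is a function of $(M,E^t)$. We write $C$ for the capacity when the decoder sees only $Y^n$, and $C_R$ for the capacity when it sees $(Y^n,E^n)$.

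We assume $\mu>0$, since otherwise there is nothing to prove, and set
\[
\beta_t=\frac{\min\{E_t,B\}}{B},\qquad q=\E[\beta_t]=\frac{\mu}{B}\in(0,1],\qquad r=\frac{1-q}{q}.
\]
By \eqref{eq:battery}, $\sum_{t\le n}X_t^2\le B+B\sum_{t\le n}\beta_t$. Hence $I(M;Y^n|E^n)\le\frac n2\log(1+\mu+B/n)$, and Fano's inequality gives the known bound
\begin{equation}\label{eq:upper}
C\le C_R\le\bar C.
\end{equation}
Section~\ref{sec:main} is stated in bits, with $\log=\log_2$. From Section~\ref{sec:policy} on, all rates and entropies, including $\bar C$ and $H_b$, are in nats.

\section{Main Result}\label{sec:main}

\begin{thm}[Main Result]\label{thm:main}
For every battery size and every i.i.d.\ arrival process,
\[
\tfrac12\log(1+\mu)-1.25\;\le\;C\;\le\;\tfrac12\log(1+\mu).
\]
\end{thm}

If packets of size $E$ arrive with probability $p$, then $\mu=p\min\{B,E\}$. In that case Theorem~\ref{thm:main} is \cite[Theorem~1]{DFO} with $2.58$ replaced by $1.25$.

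\begin{thm}[Receiver Side Information]\label{thm:csir}
For every battery size and every i.i.d.\ arrival process,
\[
C_R\ge\frac12\log\Big(1+\frac{2\mu}{\pi e}\Big)\ge\bar C-\frac12\log\frac{\pi e}{2}.
\]
\end{thm}

\begin{thm}[Multiplicative Gap]\label{thm:mult}
For every battery size and every i.i.d.\ arrival process, $C\ge\bar C/3$.
\end{thm}

\begin{thm}[Limits of the Approximation]\label{thm:conv}
Let $E_t=B$ with probability $p\in(0,1]$ and $E_t=0$ otherwise. Let $\eta=H_b(p)/p$, with $H_b(p)$ in nats. Then
\begin{equation}\label{eq:conv}
\liminf_{B\to\infty}\,(\bar C-C)\ge\frac12\log\frac{2\pi e\,p}{\pi+(4-\pi)e^{-2\eta}}.
\end{equation}
\end{thm}

For $p=1$ the arrivals are deterministic, so $C=C_R$, and \eqref{eq:conv} is the classical peak-constraint loss $\frac12\log(\pi e/2)$. The constant in Theorem~\ref{thm:csir} is therefore optimal. For $p=0.95$ we have $e^{-2\eta}=0.6584\ldots$, and the right side of \eqref{eq:conv} exceeds $1.06$. So the best constant in Theorem~\ref{thm:main} lies in $(1.06,1.25]$, and it is strictly larger than the best constant with side information. We do not determine its exact value.

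Section~\ref{sec:policy} develops the energy control policy. Section~\ref{sec:capacity} turns it into a code and proves Theorems~\ref{thm:main}--\ref{thm:mult}. Section~\ref{sec:limits} proves Theorem~\ref{thm:conv}.

\section{A Random Fraction Policy for Energy Control}\label{sec:policy}

Suppose that the battery is full at time $1$. Let $V_1,V_2,\ldots$ be i.i.d.\ in $[-1,1]$ and independent of the arrivals. The transmitter keeps a virtual battery level $w_t\in[0,1]$, starting from $w_1=1$, and uses
\begin{equation}\label{eq:policy}
X_t=\sqrt{Bw_t}\,V_t,\qquad w_{t+1}=\beta_{t+1}+(1-\beta_{t+1})(1-V_t^2)\,w_t.
\end{equation}

\subsection{Reduction to Bernoulli arrivals}

Let $J$ be independent of the $V_t$, with $\P(J=j)=q(1-q)^j$ for $j\ge0$.

\begin{lem}\label{lem:policy}
The policy \eqref{eq:policy} satisfies \eqref{eq:battery}. For every $t$ and every convex function $\phi$ on $[0,1]$, possibly equal to $+\infty$ at $0$,
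\begin{equation}\label{eq:convex}
\E[\phi(w_t)]\le\E\bigg[\phi\bigg(\prod_{i=1}^{\min\{J,t-1\}}(1-V_i^2)\bigg)\bigg],
\end{equation}
with equality when $\phi$ is affine.
\end{lem}

\begin{IEEEproof}
We show by induction that $B_t\ge Bw_t$. If this holds at time $t$, then $X_t^2\le B_t$, and at least $By$ units of energy remain, where $y=(1-V_t^2)w_t$. Since $\beta+(1-\beta)y\le\min\{y+\beta,1\}$ for $\beta,y\in[0,1]$, it also holds at time $t+1$.

Given all the $\beta_t$ and $V_t$, draw independent $\varepsilon_t\sim\text{Bernoulli}(\beta_t)$. Define $w'_t$ by \eqref{eq:policy} with $\varepsilon_t$ in place of $\beta_t$. Since $\varepsilon_{t+1}$ is conditionally independent of $w'_t$, induction gives $\E[w'_t\,|\,\beta^t,V^{t-1}]=w_t$. By Jensen's inequality, $\E[\phi(w_t)]\le\E[\phi(w'_t)]$, with equality for affine $\phi$.

Unconditionally, the $\varepsilon_t$ are i.i.d.\ Bernoulli($q$) and independent of the $V_t$. The variable $w'_t$ is the product of the factors $1-V_i^2$ accumulated since it was last reset to $1$. The number of these factors is distributed as $\min\{J,t-1\}$.
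\end{IEEEproof}

\subsection{The choice of input distribution}

For a parameter $\alpha\ge0$, let $V_t$ have the density
\begin{equation}\label{eq:beta}
g_\alpha(v)=\frac{(1-v^2)^\alpha}{Z_\alpha},\quad |v|<1,\qquad Z_\alpha=\frac{\sqrt\pi\,\Gamma(\alpha+1)}{\Gamma(\alpha+\frac32)}.
\end{equation}
Differentiating $\ln Z_\alpha$ once and twice shows that $-\ln(1-V_t^2)$ has mean and variance
\[
D_\alpha=\psi(\alpha+\tfrac32)-\psi(\alpha+1),\qquad S_\alpha=\psi'(\alpha+1)-\psi'(\alpha+\tfrac32),
\]
where $\psi$ is the digamma function. The differential entropy of $V_t$ is $h_\alpha=\ln Z_\alpha+\alpha D_\alpha$. Almost surely $w_t>0$, and we measure the depletion of the battery by
\[
\rho_t=-\tfrac12\ln w_t\ge0.
\]

\begin{lem}\label{lem:moments}
For every $t$,
\[
\E[\rho_t]\le m_1\triangleq\frac{rD_\alpha}{2},\qquad
\E[\rho_t^2]\le m_2\triangleq\frac{r(S_\alpha+D_\alpha^2)}{4}+\frac{r^2D_\alpha^2}{2}.
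\]
\end{lem}

\begin{IEEEproof}
The function $-\frac12\ln w$ is convex and nonnegative on $(0,1]$, so its square is also convex. By \eqref{eq:convex}, the first two moments of $\rho_t$ are at most those of $\sum_{i=1}^J\xi_i$, where $\xi_i=-\frac12\ln(1-V_i^2)\ge0$. These moments equal $m_1$ and $m_2$, because $\E[J]=r$, $\E[J(J-1)]=2r^2$, $\E[\xi_i]=D_\alpha/2$ and $\E[\xi_i^2]=(S_\alpha+D_\alpha^2)/4$.
\end{IEEEproof}

We will need the following estimates, which are proved in the Appendix. The last one is a form of Watson's inequality \cite{Watson}.

\begin{lem}\label{lem:est}
For all $\alpha\ge0$,
\begin{gather}
\frac1{2(\alpha+1)}\le D_\alpha\le\frac1{2(\alpha+\frac34)},\qquad S_\alpha\le\frac1{2(\alpha+\frac34)^2},\label{eq:DS}\\
Z_\alpha\ge\frac2{\sqrt{2\alpha+1}},\qquad Z_\alpha\ge\frac{\sqrt{\pi(\alpha+\frac54)}}{\alpha+1}.\label{eq:Z}
\end{gather}
\end{lem}

\section{The Information Theoretic Capacity}\label{sec:capacity}

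An \emph{$n$-block strategy} consists of a random variable $U^n$, independent of the arrivals and the noise, and maps $X_t=x_t(U^n,E^t)$ for $t\le n$. The maps must satisfy \eqref{eq:battery} whenever $B_1=B$. The next lemma uses the recharging device of \cite{SNO}, and its proof is in the Appendix.

\begin{lem}\label{lem:coding}
For any sequence of $n$-block strategies,
\[
C\ge\limsup_{n\to\infty}\tfrac1nI(U^n;Y^n),\qquad C_R\ge\limsup_{n\to\infty}\tfrac1nI(U^n;Y^n|E^n).
\]
\end{lem}

\subsection{A strategy that rarely depends on the battery}

The obvious way to implement \eqref{eq:policy} is to use $V_t$ as the code letter. Every change in $w_t$ then moves $X_t$, and at high SNR this acts as unknown fading. We instead generate the same input distribution in a way that usually leaves $X_t$ unchanged when $w_t$ changes a little. Define
\[
\tau_\alpha=\sup_{0<v<1}2v\,g_\alpha(v)=\frac{2}{Z_\alpha\sqrt{2\alpha+1}}\Big(\frac{2\alpha}{2\alpha+1}\Big)^{\alpha},
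\]
with $0^0=1$. For $a\ge0$, define
\[
L(a)=\int_a^\infty\ln(1+e^{-s})\,ds=\sum_{k\ge1}\frac{(-1)^{k-1}e^{-ka}}{k^2}.
\]

\begin{lem}\label{lem:coupling}
For each $\alpha\ge0$ there are a random variable $U$ and a function $x(u,\rho)$, defined for $\rho\ge0$ and satisfying $|x(u,\rho)|\le e^{-\rho}$, with the following properties.
\begin{enumerate}
\item For every fixed $\rho\ge0$, the variable $e^{\rho}x(U,\rho)$ has density $g_\alpha$.
\item If $\rho\ge0$ is random and independent of $U$, then $x(U,\rho)$ is discrete given $U$, and for all $a\ge0$ and $c>0$,
\begin{equation}\label{eq:entropy}
H\big(x(U,\rho)\,|\,U\big)\le\tau_\alpha\Big(a\,\E[\rho]+\frac c2\,\E[\rho^2]+\frac{L(a)}{c}\Big).
\end{equation}
\end{enumerate}
\end{lem}

\begin{IEEEproof}
We use the layered construction of \cite{Wilson}. If $V\sim g_\alpha$, then $-\ln|V|$ has density $f(z)=2e^{-z}g_\alpha(e^{-z})$ on $z>0$. This density is log-concave and has supremum $\tau_\alpha$. So for $0<\lambda<\tau_\alpha$, the set $\{z>0:f(z)>\lambda\}$ is an interval with left endpoint $l(\lambda)\ge0$ and finite length $W(\lambda)>0$. Moreover, $\int_0^{\tau_\alpha}W(\lambda)\,d\lambda=\int f=1$.

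Let $U=(\sigma,\Lambda,\Omega)$ have independent components. Here $\sigma$ is a uniform sign, $\Lambda$ has density $W(\cdot)$ on $(0,\tau_\alpha)$, and $\Omega$ is uniform on $[0,1)$. Write $l=l(\Lambda)$ and $W=W(\Lambda)$. Let $z(\rho)$ be the unique point of the lattice $W(\mathbb Z+\Omega)$ in $[\rho+l,\rho+l+W)$, and set
\[
x(U,\rho)=\sigma e^{-z(\rho)}.
\]
Since $l\ge0$, we have $|x(U,\rho)|\le e^{-\rho}$. Given $\Lambda$, the variable $z(\rho)-\rho$ is uniform on $[l,l+W)$. Its unconditional density at a point $z$ is therefore $\int_0^{\tau_\alpha}\mathbf 1\{f(z)>\lambda\}\,d\lambda=f(z)$. This proves the first property.

For the second, let $\mathcal S(U)$ be the set of nonnegative points of $W(\mathbb Z+\Omega)-l$. Then
\[
z(\rho)=z(0)+W\sum_{s\in\mathcal S(U)}\mathbf 1\{\rho>s\}.
\]
Thus, given $U$, the value $x(U,\rho)$ is determined by these indicators. By subadditivity of entropy and the independence of $\rho$ and $U$,
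\[
H\big(x(U,\rho)\,|\,U\big)\le\E\sum_{s\in\mathcal S(U)}H_b\big(\P(\rho>s)\big).
\]
Given $\Lambda$, the mean counting measure of $\mathcal S(U)$ is $ds/W$ on $[0,\infty)$. Also $\E[1/W]=\int_0^{\tau_\alpha}d\lambda=\tau_\alpha$. Hence
\[
H\big(x(U,\rho)\,|\,U\big)\le\tau_\alpha\int_0^\infty H_b\big(\P(\rho>s)\big)\,ds.
\]
Finally, $H_b(u)\le\gamma u+\ln(1+e^{-\gamma})$ for all $u\in[0,1]$ and all real $\gamma$. Taking $\gamma=a+cs$ and integrating over $s$ gives \eqref{eq:entropy}.
\end{IEEEproof}

Our strategy takes i.i.d.\ copies $U_1,\ldots,U_n$ of $U$ and sends
\begin{equation}\label{eq:strategy}
X_t=\sqrt B\,x(U_t,\rho_t).
\end{equation}
The level $w_t$ is updated by \eqref{eq:policy} with $V_t=e^{\rho_t}x(U_t,\rho_t)$. On the null event $w_t=0$, the transmitter sends $0$.

The variable $\rho_t$ is a function of $(U^{t-1},E^t)$, so it is independent of $U_t$. By the first property in Lemma~\ref{lem:coupling}, $V_t$ has density $g_\alpha$ conditionally on $(U^{t-1},E^n)$. The $V_t$ are therefore i.i.d.\ and independent of the arrivals, and Lemmas~\ref{lem:policy} and~\ref{lem:moments} apply.

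\subsection{The rate with receiver side information}

Define
\begin{equation}\label{eq:G}
G_\alpha=\tfrac12\ln(2\pi e\,q)-h_\alpha+m_1,\qquad R_\alpha=\tfrac12\ln\big(1+\mu e^{-2G_\alpha}\big).
\end{equation}

\begin{prop}\label{prop:csir}
Under \eqref{eq:strategy}, $I(U^n;Y^n|E^n)=h(Y^n|E^n)-h(N^n)\ge nR_\alpha$. Consequently $C_R\ge R_\alpha\ge\bar C-G_\alpha$.
\end{prop}

\begin{IEEEproof}
The equality holds because $X^n$ is a function of $(U^n,E^n)$. Since $(1-V_t^2)w_t=w_t-X_t^2/B$, the level $w_t$ is a function of $(X^{t-1},E^t)$. Also, $V_t$ is independent of $(X^{t-1},E^n)$. By Lemma~\ref{lem:moments},
\[
h(X^n|E^n)=\sum_{t=1}^n\big(h_\alpha+\tfrac12\ln B-\E[\rho_t]\big)\ge n\big(h_\alpha+\tfrac12\ln B-m_1\big).
\]
The entropy power inequality \cite[Theorem~17.7.3]{CT} states that $e^{2h(X+N)/n}\ge e^{2h(X)/n}+e^{2h(N)/n}$ for independent vectors in $\mathbb R^n$ with densities. We apply it for each value of $E^n$ and then average, using that $s\mapsto\ln(1+e^s)$ is convex and increasing. This gives
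\[
h(Y^n|E^n)-h(N^n)\ge\frac n2\ln\Big(1+\frac{Be^{2(h_\alpha-m_1)}}{2\pi e}\Big)=nR_\alpha.
\]
Lemma~\ref{lem:coding} now gives $C_R\ge R_\alpha$. Comparing with \eqref{eq:upper} shows that $G_\alpha\ge0$. Hence $1+\mu e^{-2G_\alpha}\ge(1+\mu)e^{-2G_\alpha}$, which is $R_\alpha\ge\bar C-G_\alpha$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:csir}]
Take $\alpha=r/2$. Then $q=1/(2\alpha+1)$ and $h_\alpha-m_1=\ln Z_\alpha$. By \eqref{eq:Z},
\[
e^{-2G_\alpha}=\frac{(2\alpha+1)Z_\alpha^2}{2\pi e}\ge\frac2{\pi e}.
\]
Proposition~\ref{prop:csir} gives the first inequality of the theorem. The second holds because $2/(\pi e)<1$.
\end{IEEEproof}

\subsection{The rate without receiver side information}

\begin{prop}\label{prop:nocsir}
For all $\alpha\ge0$, $a\ge0$ and $c>0$, we have $C\ge\bar C-\Phi$, where
\begin{equation}\label{eq:Phi}
\Phi=G_\alpha+\tau_\alpha\Big(a\,m_1+\frac c2\,m_2+\frac{L(a)}c\Big).
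\end{equation}
\end{prop}

\begin{IEEEproof}
Since $U^n-X^n-Y^n$ is a Markov chain,
\[
I(U^n;Y^n)=I(X^n;Y^n)-I(X^n;Y^n|U^n).
\]
The first term is $h(Y^n)-h(N^n)\ge h(Y^n|E^n)-h(N^n)$, which is at least $n(\bar C-G_\alpha)$ by Proposition~\ref{prop:csir}. Given $U^n$, the vector $X^n$ is discrete, so the second term is at most $\sum_tH(X_t|U_t)$. By \eqref{eq:entropy} and Lemma~\ref{lem:moments}, each summand is at most $\Phi-G_\alpha$. Lemma~\ref{lem:coding} completes the proof.
\end{IEEEproof}

The quantity $\Phi$ depends on the system only through $r$. It remains to choose the three parameters.

\begin{lem}[Constant Gap]\label{lem:gap}
For every $r\ge0$ there is a choice of $(\alpha,a,c)$ with $\Phi\le0.8661$.
\end{lem}

The proof is in the Appendix. For $r\le3$, five fixed parameter choices suffice, and convexity in $r$ reduces each one to two evaluations. For $r\ge3$ we take $\alpha=r$ and use Lemma~\ref{lem:est}.

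\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Combine \eqref{eq:upper}, Proposition~\ref{prop:nocsir} and Lemma~\ref{lem:gap}, and note that $0.8661<1.25\ln2=0.86643\ldots$
\end{IEEEproof}

\subsection{The low SNR regime}

When $\mu$ is small, we combine binary signaling with the fixed fraction policy of \cite{DFO,SO16}.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:mult}]
If $\mu\ge12.5$, then $\bar C>1.3$, so $C\ge\bar C-0.8661\ge\bar C/3$. Assume from now on that $\mu\le12.5$.

Let the $U_t$ be i.i.d.\ uniform signs, and use \eqref{eq:policy} with $V_t=\sqrt q\,U_t$. Then $X_t=\sqrt{\mu w_t}\,U_t$. Put $s=\sqrt{1-q}$. Lemma~\ref{lem:policy}, applied to $\phi(w)=-\sqrt w$ and to $\phi(w)=w$, gives
\[
\E[\sqrt{w_t}]\ge\E[s^J]=\frac{1+s}{1+s+s^2}\triangleq\kappa,\qquad
\lim_{t\to\infty}\E[w_t]=\E[s^{2J}]=\frac1{1+s^2}.
\]
Since $0\le s\le1$, we have $\kappa\ge\frac23$ and $(1+s^2)\kappa^2=1-s^2/(1+s+s^2)^2\ge\frac89$.

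Let $T_t=\E[U_t|Y_t]$. We have $\E[T_tY_t]=\E[U_tY_t]=\sqrt\mu\,\E[\sqrt{w_t}]$ and $\E[Y_t^2]=1+\mu\E[w_t]$. By the Cauchy--Schwarz inequality,
\[
\liminf_{t\to\infty}\E[T_t^2]\ge\frac{\mu\kappa^2}{1+\mu/(1+s^2)}\ge\frac{8\mu}{18+9\mu}\triangleq y.
\]
Next, $I(U_t;Y_t)=\E[\varphi(T_t^2)]$, where
\[
\varphi(u)=\ln2-H_b\Big(\frac{1+\sqrt u}2\Big)=\sum_{k\ge1}\frac{u^k}{2k(2k-1)}
\]
is convex and increasing. The $U_t$ are independent, so $I(U^n;Y^n)\ge\sum_tI(U_t;Y_t)$. Lemma~\ref{lem:coding} and Jensen's inequality now give $C\ge\varphi(y)$, and hence
\[
\frac{3C}{y}\ge\frac32+\frac y4+\frac{y^2}{10}.
\]
On the other hand, $\bar C=\operatorname{artanh}(9y/8)$, so $\bar C/y$ increases with $\mu$. For $\mu\le6$, we have $\bar C/y\le\frac34\ln7<\frac32$. For $6\le\mu\le12.5$, we have $\bar C/y\le1.305\cdot\frac12\ln13.5<1.70$, while $y\ge\frac23$ gives $3C/y>1.71$. In both cases $3C\ge\bar C$.
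\end{IEEEproof}

\section{Limits of the Approximation}\label{sec:limits}

Two consecutive inputs can have total energy above $B$ only if a recharge occurred between them. A code must therefore either avoid such pairs, which lowers the output entropy, or reveal information about the arrivals, which lowers the rate. Bounding capacity through leakage about the arrivals is an idea used for the binary channel in \cite{TOYU}.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:conv}]
Fix $\delta>0$ and a code of length $n$. Below, $o(1)$ denotes a term that vanishes as $B\to\infty$, uniformly in $t$, $n$ and the code. For $t\ge2$, let
\[
\mathcal A_t=\{X_{t-1}^2+X_t^2>(1+\delta)B\}.
\]

{\it Step One:} We bound $h(Y^n|M)$ from below. Given $(M,E^{t-1})$, the past outputs are functions of the past noise, and so are independent of $Y_t$. Therefore
\[
h(Y^n|M)\ge\sum_{t=1}^nh(Y_t|M,E^{t-1})=\frac n2\ln(2\pi e)+\sum_{t=1}^nI(E_t;Y_t|M,E^{t-1}).
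\]
Fix $t\ge2$ and a value of $(M,E^{t-1})$. This determines $X_{t-1}$. It also determines the input $x_1$ sent if $E_t=B$ and the input $x_0$ sent if $E_t=0$, and \eqref{eq:battery} forces $X_{t-1}^2+x_0^2\le B$.

Call this value of $(M,E^{t-1})$ \emph{exposed} if $X_{t-1}^2+x_1^2>(1+\delta)B$. Then $\P(\mathcal A_t)=p\,\P(\text{exposed})$. For an exposed value, $x_1^2-x_0^2>\delta B$ and $|x_1+x_0|\le2\sqrt B$, so $|x_1-x_0|>\delta\sqrt B/2$. Thus $E_t$ can be recovered from $Y_t$ with error probability at most $\P(N_t>\delta\sqrt B/4)$. By Fano's inequality, the conditional mutual information is then at least $H_b(p)-o(1)$. Averaging and summing,
\begin{equation}\label{eq:step1}
h(Y^n|M)\ge\frac n2\ln(2\pi e)+\eta\sum_{t=2}^n\P(\mathcal A_t)-n\,o(1).
\end{equation}

{\it Step Two:} We bound the entropy of two consecutive outputs. Let $\tilde Y=(Y_{t-1},Y_t)/\sqrt B$ and $Q=[-1,1]^2$. On $\mathbb R^2$, define
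\[
F(y)=\exp\big(-2\eta\,\mathbf 1\{|y|^2>1+2\delta\}-B^{1/4}\operatorname{dist}(y,Q)\big).
\]
Nonnegativity of relative entropy gives $h(\tilde Y)\le\ln\int F-\E[\ln F(\tilde Y)]$.

By dominated convergence, $\int F\le K_\delta+o(1)$, where $K_\delta=\pi(1+2\delta)+(4-\pi)e^{-2\eta}$. The scaled input lies in $Q$, and the scaled noise has variance $1/B$ per coordinate. Hence $B^{1/4}\E[\operatorname{dist}(\tilde Y,Q)]=o(1)$ and $\P(|\tilde Y|^2>1+2\delta)\le\P(\mathcal A_t)+o(1)$. It follows that
\begin{equation}\label{eq:step2}
h(Y_{t-1},Y_t)\le\ln(BK_\delta)+2\eta\,\P(\mathcal A_t)+o(1).
\end{equation}

{\it Step Three:} Apply subadditivity to each of the two ways of grouping $Y^n$ into consecutive pairs, and add the results:
\[
2h(Y^n)\le h(Y_1)+h(Y_n)+\sum_{t=2}^nh(Y_{t-1},Y_t).
\]
The first two terms are each at most $\frac12\ln(2\pi e(1+B))$. We substitute \eqref{eq:step2} and subtract \eqref{eq:step1}, and the terms $\P(\mathcal A_t)$ cancel. Letting $n\to\infty$ and using Fano's inequality,
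\[
C\le\frac12\ln\frac{BK_\delta}{2\pi e}+o(1).
\]
Since $\bar C\ge\frac12\ln(pB)$, letting $B\to\infty$ and then $\delta\to0$ proves \eqref{eq:conv}.
\end{IEEEproof}

\section*{Appendix}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:est}]
The integral representation of $\psi$ gives
\[
D_\alpha=\int_0^\infty\frac{e^{-(\alpha+1)u}}{1+e^{-u/2}}\,du,\qquad
S_\alpha=\int_0^\infty\frac{u\,e^{-(\alpha+1)u}}{1+e^{-u/2}}\,du.
\]
Since $\frac12\le(1+e^{-u/2})^{-1}\le\frac12e^{u/4}$, we obtain \eqref{eq:DS}.

Recall that $\frac{d}{d\alpha}\ln Z_\alpha=-D_\alpha$. The derivative of $\ln(Z_\alpha\sqrt{2\alpha+1})$ is thus $\frac1{2\alpha+1}-D_\alpha\ge0$. Since $Z_0=2$, the first bound in \eqref{eq:Z} follows.

For the second bound, use $D_\alpha+D_{\alpha+1/2}=\frac1{\alpha+1}$ and \eqref{eq:DS} to get
\[
\frac{d}{d\alpha}\ln\frac{(\alpha+1)Z_\alpha}{\sqrt{\pi(\alpha+\frac54)}}=D_{\alpha+1/2}-\frac1{2(\alpha+\frac54)}\le0.
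\]
This logarithm tends to $0$ as $\alpha\to\infty$ by Stirling's formula, so it is nonnegative.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:coding}]
Divide time into frames, each made of $\ell$ silent slots followed by $n$ active slots. Let $A$ be the indicator that the arrivals in the silent slots of a frame total at least $B$, and let $\delta_\ell=\P(A=0)$. Since $\mu>0$, we have $\delta_\ell\to0$ as $\ell\to\infty$.

If $A=1$, the battery is full at the first active slot whatever happened earlier, and the transmitter runs the $n$-block strategy. If $A=0$, it stays silent. This is feasible for every sequence of strategy letters. It turns the frames into uses of a memoryless channel with input $U^n$, output $\hat Y^n$ (the active outputs), and no input constraint.

For a memoryless channel with arbitrary alphabets, every rate below the mutual information of a given input law is achievable \cite[Chapter~3]{Han}. Since $A$ is binary and independent of $U^n$,
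\[
I(U^n;\hat Y^n)\ge I(U^n;\hat Y^n|A)-\ln2=(1-\delta_\ell)\,I(U^n;Y^n)-\ln2,
\]
where $Y^n$ is the output when the strategy starts from a full battery. Dividing by $n+\ell$, and letting $n\to\infty$ and then $\ell\to\infty$, gives the bound on $C$.

For $C_R$, add the arrivals of the frame to the output. The mutual information per frame is then $(1-\delta_\ell)\,I(U^n;Y^n|E^n)$, and we take the same limits.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:gap}]

{\it Step One: $0\le r\le3$.} Fix $(\alpha,a,c)$. Substituting $q=1/(1+r)$ and the values of $m_1$ and $m_2$ into \eqref{eq:Phi} gives
\[
\Phi(r)=k_0+k_1r+k_2r^2-\tfrac12\ln(1+r),
\]
where
\begin{align*}
k_0&=\tfrac12\ln(2\pi e)-\ln Z_\alpha-\alpha D_\alpha+\tau_\alpha L(a)/c,\\
k_1&=\tfrac12(1+a\tau_\alpha)D_\alpha+\tfrac18c\,\tau_\alpha(S_\alpha+D_\alpha^2),\\
k_2&=\tfrac14c\,\tau_\alpha D_\alpha^2.
\end{align*}
The function $\Phi$ is convex in $r$, so on any interval it is at most the larger of its two endpoint values.

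The constants we need follow from $D_0=2-2\ln2$, $S_0=4-\pi^2/3$, and the recursions $D_{\alpha+1/2}=\frac1{\alpha+1}-D_\alpha$ and $S_{\alpha+1/2}=\frac1{(\alpha+1)^2}-S_\alpha$. To six decimals,
\[
\begin{array}{c|cccc}
\alpha&Z_\alpha&D_\alpha&S_\alpha&\tau_\alpha\\ \hline
1/2&\pi/2&0.386294&0.289868&2/\pi\\
1&4/3&0.280372&0.154576&1/\sqrt3\\
3/2&3\pi/8&0.219628&0.095424&\sqrt3/\pi\\
2&16/15&0.180372&0.064576&6/(5\sqrt5)\\
3&32/35&0.132753&0.035098&135/(98\sqrt7)
\end{array}
\]
Also $L(0)=\pi^2/12$, and the alternating series gives $L(\ln2)<0.44842$ and $L(\ln4)<0.23591$.

The next table lists our parameter choices. Every entry in its last five columns is rounded up.
\[
\begin{array}{c|ccc|ccc|cc}
\text{range of }r&\alpha&a&c&k_0&k_1&k_2&\Phi(\text{left})&\Phi(\text{right})\\ \hline
{[0,\,0.4]}&1/2&\ln4&3&0.8243&0.4685&0.0713&0.825&0.855\\
{[0.4,\,0.8]}&1&\ln2&4&0.9157&0.2637&0.0454&0.861&0.862\\
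{[0.8,\,1.3]}&3/2&\ln2&4&0.9875&0.1914&0.0266&0.864&0.865\\
{[1.3,\,2]}&2&0&9/2&1.0918&0.1196&0.0197&0.865&0.861\\
{[2,\,3]}&3&0&9/2&1.2055&0.0819&0.0104&0.862&0.852
\end{array}
\]
Thus $\Phi\le0.865$ is attainable on all of $[0,3]$.

{\it Step Two: $r\ge3$.} Take $\alpha=r$, $a=0$ and $c=2\pi/\sqrt3$. By \eqref{eq:DS},
\[
m_2\le\frac{3\alpha}{16(\alpha+\frac34)^2}+\frac{\alpha^2}{8(\alpha+\frac34)^2}=\frac{\alpha^2+\frac32\alpha}{8(\alpha+\frac34)^2}\le\frac18.
\]
Therefore
\[
\frac c2\,m_2+\frac{L(0)}c\le\frac c{16}+\frac{\pi^2}{12c}=\frac{\pi}{4\sqrt3}<0.4535.
\]

By the second bound in \eqref{eq:Z},
\[
\tau_\alpha\le\frac2{\sqrt\pi}\Big(1+\frac1{2\alpha}\Big)^{-\alpha}\frac{\alpha+1}{\sqrt{(2\alpha+1)(\alpha+\frac54)}}.
\]
The middle factor decreases in $\alpha$. So does the last factor, because
\[
\frac1{\alpha+\frac12}+\frac1{\alpha+\frac54}\ge\frac2{\alpha+\frac78}>\frac2{\alpha+1}.
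\]
Evaluating the bound at $\alpha=3$ gives $\tau_\alpha<0.5212$ for all $\alpha\ge3$.

Using \eqref{eq:Z} and \eqref{eq:DS} once more,
\begin{align*}
G_\alpha&=\frac12\ln\frac{2\pi e}{\alpha+1}-\ln Z_\alpha-\frac{\alpha D_\alpha}2\\
&\le\frac12\ln(2e)+\frac12\ln\frac{\alpha+1}{\alpha+\frac54}-\frac{\alpha}{4(\alpha+1)}\\
&\le\frac12\ln(2e)-\frac14+\frac1{4\alpha+4}-\frac1{8\alpha+10}.
\end{align*}
The last expression decreases in $\alpha$, since $(8\alpha+10)^2>2(4\alpha+4)^2$. At $\alpha=3$ it is less than $0.6297$. Altogether,
\[
\Phi<0.6297+0.5212\cdot0.4535<0.8661,
\]
which completes the proof.
\end{IEEEproof}

\end{document}
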